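\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{outcor}{Corollary~\ref{cor:out}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Out}{Out}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Gr}{\mathit{Gr}'}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title{An explicit Rips construction with Kazhdan kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ollivier and Wise that every
countable group is the quotient of a torsion-free graphical $\frac16$
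group by a normal subgroup with property~$T$.

As in their work, it follows that a Kazhdan group can have infinitely
many outer automorphisms.

In place of random labellings of large expanders we use one explicit
graph, labelled in turn by each affine function on a finite field. Small
cancellation and property~$T$ both come from the fact that exactly one
affine function takes prescribed values at two given points.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary and explicit proof of
the Rips construction with property~$T$.

Rips \cite{Rips} showed how to write a finitely presented group as the
quotient of a small cancellation group by a finitely generated normal
subgroup. Gromov \cite{Gromov} found that randomly labelled expanders
define Kazhdan groups satisfying a graphical small cancellation condition
(recalled in section~\ref{sec:graphs}). Ollivier and Wise
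\cite[Theorem~1.1]{OW} combined the two constructions to obtain the
following, which we reprove in section~\ref{sec:rips}:

\begin{thm}\label{thm:main}
Every countable group $Q$ fits into an exact sequence
$1\to N\to G\to Q\to 1$ in which:
\begin{enumerate}
\item $G$ has no torsion;
\item $G$ is given by a graphical $\frac16$ presentation;
\item $N$ is a non-trivial $2$-generated group with property~$T$;
\item if $Q$ is finitely generated, respectively finitely presented, then
so is $G$.
\end{enumerate}
\end{thm}

Their best-known application follows (section~\ref{sec:out}):

\begin{cor}\label{cor:out}
Every countable group is a subgroup of $\Out(N)$ for some Kazhdan
group~$N$.
\end{cor}

The difficulty in Theorem~\ref{thm:main} is to find relations that are
sparse enough for small cancellation and rich enough for property~$T$.
In \cite{OW} this takes a family of arithmetic expanders with girth
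comparable to diameter, Silberman's theorem \cite{Silberman} on
property~$T$ for random labellings, and a probabilistic study of folding,
pieces and missing words. The variant in \cite{AS} also starts from
Gromov's graphs, and Gruber \cite[\S1]{Gruber} pointed out the lack of
explicit versions of such constructions. For a recent random model of
graphical presentations, see \cite{LM}.

Belegradek and Osin \cite{BO} gave a different and very flexible
construction; see \cite[Lemma~4.1]{CIOS} for arbitrary countable $Q$.
Their deduction is short, but its inputs are small cancellation theory
over (relatively) hyperbolic groups and the existence of an infinite
hyperbolic Kazhdan group, and it does not provide conclusion~(2).

Our starting point is that the labels need only be independent \emph{in
pairs}. We take a graph $\Delta$ with no cycle of length less than $8$
and with spectral gap greater than~$2$, and we form one labelled copy of
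$\Delta$ for each affine function on a finite field. Each pair of
possible labels on two distinct edges then occurs exactly once. Because
it occurs at most once, pieces are single letters. Because all pairs
occur equally often, a variance computation yields property~$T$. This is
carried out in section~\ref{sec:graph}. Apart from the spectral theorem,
the only result quoted in the proof is the basic theorem on graphical
small cancellation groups (Theorem~\ref{thm:sc}), on which \cite{OW} also
relies. In Theorem~\ref{thm:main} it serves only to show that $G$ is
torsion-free and $N\neq1$.

Several ingredients are borrowed. The form of the presentation of $G$,
and the deduction of Corollary~\ref{cor:out}, come from \cite{Rips,OW}.
Transferring a spectral gap from a labelled graph to a group is Gromov's
idea. Averaging local spectral inequalities is Garland's method
\cite{Garland}, developed for property~$T$ in \cite{BS,Zuk}; we use it to
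prove an inequality $D^2\geq\varepsilon D$, as in \cite{Ozawa}. Related
criteria give the hyperbolic Kazhdan groups of \cite{LMW,CCKW}. Affine
functions are the standard source of pairwise independence (compare
\cite{CW}). The graph $\Delta$ is Wenger's \cite{Wenger}, and its
spectrum is known \cite{CLL}. What we add is the affine labelling of
relator graphs, with the observation that it settles both halves of the
problem at once.

\section{$\Gr(\frac16)$ presentations}\label{sec:graphs}

\subsection{Review of graphical small cancellation}
Let $\Gamma$ be a graph whose edges are oriented and labelled by an
alphabet $S$. An edge with label $s$ reads $s^{-1}$ when crossed
backwards. We require that immersed paths read reduced words, so that
$\Gamma$ immerses in the bouquet of circles on $S$. The group
$\langle S\mid\Gamma\rangle$ has as relators the words read on closed
paths of $\Gamma$. It is finitely presented if $S$ and $\Gamma$ are
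finite. A \emph{lift} of a reduced word is a path of $\Gamma$ reading it,
and a \emph{piece} is a reduced word with at least two lifts. Two lifts
that agree at one point coincide, so subwords of pieces are pieces.

\begin{defn}
The graph $\Gamma$ satisfies $\Gr(\alpha)$ if $|P|<\alpha|C|$ whenever a
piece $P$ is read along a non-trivial immersed cycle $C$. We then call
$\langle S\mid\Gamma\rangle$ a \emph{graphical $\alpha$ presentation}.
\end{defn}

\begin{thm}[\cite{Ollivier,Gruber}]\label{thm:sc}
Let $\Gamma$ be a $\Gr(\frac16)$ graph with finite components, and let
$G=\langle S\mid\Gamma\rangle$. Then $G$ is torsion-free, and a path of
$\Gamma$ with distinct endpoints reads a non-trivial element of $G$. If
$S$ and $\Gamma$ are finite, then $G$ is word-hyperbolic.
\end{thm}

For finite $S$ these statements are collected in \cite[\S1.2]{Gruber},
under weaker hypotheses. The first two extend to infinite $S$, because
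any equality in $G$ already follows from finitely many components of
$\Gamma$ and involves finitely many letters.

\subsection{Adding cycles}
The next lemma is the usual choice of Rips words.

\begin{lem}\label{lem:add}
Let $\Gamma$ be labelled by $S$, and let $a,b,c,d\in S$ be distinct
letters. Suppose that:
\begin{enumerate}
\item $\Gamma$ has girth at least $8$ and no piece of length $2$;
\item each component of $\Gamma$ has at most one edge with label in
$\{a,b,c,d\}$.
\end{enumerate}
Let $A$ be a set of new letters, and let $u_1,u_2,\dots$ be a finite or
infinite list of non-empty reduced words over $S\sqcup A$. Suppose that
each $u_n$ begins and ends with a letter of $A^{\pm1}$ and has no two
consecutive letters in $S^{\pm1}$.

Then there are words $w_n$ in $x=ab^{-1}$ and $y=cd^{-1}$ such that
$\Gamma'=\Gamma\sqcup\bigsqcup_n C_n$ satisfies $\Gr(\frac16)$, where
$C_n$ is a cycle reading $u_nw_n$.
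\end{lem}

\begin{proof}
Choose integers $k_n\geq|u_n|+88$ with $k_{n+1}\geq k_n+20$, and put
\[
w_n=x\,y^{k_n+1}\,x\,y^{k_n+2}\,x\cdots x\,y^{k_n+20}\,x .
\]
The word $u_nw_n$ is cyclically reduced. A reduced word over $S$ of length
at least $2$ that is read on $C_n$ lies inside $w_n^{\pm1}$. It therefore
involves only $a,b,c,d$, and by (2) it has no lift to $\Gamma$. Together
with (1), this shows that a piece of $\Gamma'$ read on $\Gamma$ has length
at most $1$, which is less than one sixth of the girth of $\Gamma$.

Call the twenty subwords $xy^mx$ of $w_n$ its \emph{blocks}. A block has
only one lift to $\Gamma'$. Indeed, a lift lies inside some
$w_{n'}^{\pm1}$. The letter $a$ occurs with positive exponent only in the
words $w_{n'}$, and there only at the start of an $x$. So the lift is a
block with the same exponent $m$, and no exponent is used twice.

Now let $P$ be a piece read on $C_n$, inverted if necessary so as to run
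in the direction of $w_n$. It contains no block, so it lies between the
beginning of one block and the end of the next. Blocks have length at most
$2k_n+44$, and consecutive blocks either overlap or are separated by
$u_n$. Hence $|P|\leq 4k_n+88+|u_n|\leq 5k_n$, whereas $|C_n|>40k_n$.
\end{proof}

\section{The Rips construction with property $T$}\label{sec:rips}

Here is our substitute for Gromov's random graph. It is constructed in
section~\ref{sec:graph}.

\begin{prop}\label{prop:graph}
There are a finite alphabet $S$, distinct letters $a,b,c,d\in S$, and a
finite graph $\Gamma$ labelled by $S$, with at least one edge, such that:
\begin{enumerate}
\item $\Gamma$ has girth at least $8$ and no piece of length $2$;
\item each component of $\Gamma$ has at most one edge with label in
$\{a,b,c,d\}$;
\item every unitary representation of $\langle S\mid\Gamma\rangle$ with
almost invariant vectors has a non-zero vector fixed by both $x=ab^{-1}$
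and $y=cd^{-1}$.
\end{enumerate}
\end{prop}

Recall that a group has \emph{property~$T$} if each of its unitary
representations with almost invariant vectors has a non-zero invariant
vector. By (3), any quotient of $\langle S\mid\Gamma\rangle$ that is
generated by $x$ and $y$ has property~$T$.

\begin{mainthm}
Every countable group $Q$ fits into an exact sequence
$1\to N\to G\to Q\to1$, where $G$ is a torsion-free group with a graphical
$\frac16$ presentation and $N$ is a non-trivial $2$-generated group with
property~$T$. If $Q$ is finitely generated, respectively finitely
presented, then so is $G$.
\end{mainthm}

\begin{proof}
Write $Q=\langle A\mid R\rangle$, where $A$ is countable and non-empty and
$R$ is a set of non-empty reduced words. Take $A$ finite if $Q$ is finitely
generated, and both $A$ and $R$ finite if $Q$ is finitely presented. Let
$S$ and $\Gamma$ be as in Proposition~\ref{prop:graph}. List as
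$u_1,u_2,\dots$ the words
\[
qsq^{-1},\quad q^{-1}sq\quad(q\in A,\ s\in S),\qquad\qquad r\quad(r\in R).
\]
Lemma~\ref{lem:add} supplies words $w_n$ in $x$ and $y$ for which
\[
G=\langle\, S\sqcup A\mid \Gamma,\ u_1w_1,\ u_2w_2,\ \dots\,\rangle
\]
is a graphical $\frac16$ presentation. It has finitely many generators if
$A$ is finite, and it is finite if $R$ is finite as well. Let $N\leq G$ be
the subgroup generated by $S$. By Theorem~\ref{thm:sc}, $G$ is
torsion-free, and the label of any edge of $\Gamma$ is a non-trivial
element of $N$.

For each $q\in A$, the relations show that both $qNq^{-1}$ and $q^{-1}Nq$
are contained in $\langle x,y\rangle\leq N$. Thus $N$ is normal, and since
$A\neq\varnothing$ we also get $N=qNq^{-1}=\langle x,y\rangle$. So $N$ is a
quotient of $\langle S\mid\Gamma\rangle$ generated by $x$ and $y$, and
therefore has property~$T$. Finally, killing the letters of $S$ leaves
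only the relators $r\in R$, so $G/N\cong Q$.
\end{proof}

\section{Outer automorphism groups of Kazhdan groups}\label{sec:out}

\begin{outcor}
Every countable group $Q$ is a subgroup of $\Out(N)$ for some Kazhdan
group~$N$.
\end{outcor}

\begin{proof}
We follow \cite{OW}. With $G$ and $N$ as above, conjugation defines a
homomorphism $Q\to\Out(N)$, which is injective if $N$ has trivial
centralizer in $G$. So let $g\in G$ commute with every $s\in S$.

These finitely many equalities already hold in the group $G_0$ obtained by
keeping $S$, $\Gamma$, and only the letters and cycles that belong to a
large enough finite subpresentation of $\langle A\mid R\rangle$. The group
$G_0$ is torsion-free and hyperbolic, so the centralizer of each of its
non-trivial elements is infinite cyclic. By the preceding proof, $S$
generates a non-trivial Kazhdan subgroup of $G_0$, and such a subgroup
cannot lie in an infinite cyclic group. Hence $g=1$ in $G_0$, and so
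in~$G$.
\end{proof}

\section{An explicit graph that forces property $T$}\label{sec:graph}

We now prove Proposition~\ref{prop:graph}.

\subsection{The underlying graph}
We use the unnormalized Laplacian of a graph,
$(Lh)(v)=\sum_{w\sim v}\bigl(h(v)-h(w)\bigr)$.

Let $\Delta$ be the incidence graph between the points of $\F_7^3$ and the
affine lines having a direction of the form $(1,t,t^2)$ with $t\in\F_7$.
There are $7^3$ points and $7^3$ such lines, and $\Delta$ is $7$-regular
with $7^4$ edges. The following is known \cite{Wenger,CLL}; we include the
proof.

\begin{lem}\label{lem:wenger}
The graph $\Delta$ is connected, its girth is at least $8$, and the least
non-zero eigenvalue $\lambda$ of its Laplacian is greater than $2$.
\end{lem}

\begin{proof}
The graph is bipartite. A cycle of length $4$ or $6$ would involve two or
three distinct lines that meet pairwise, and so have distinct directions.
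Going around the cycle would give a non-trivial linear relation among
these directions, contradicting the non-vanishing of the Vandermonde
determinant.

Let $M$ be the point--line incidence matrix. For a function $h$ on points,
\[
(MM^{\top}h)(z)=\sum_{t\in\F_7}\ \sum_{r\in\F_7}h\bigl(z+r(1,t,t^2)\bigr).
\]
For $p=(p_0,p_1,p_2)\in\F_7^3$, the character
$z\mapsto\exp(2\pi i\,p\cdot z/7)$ is thus an eigenvector, and its
eigenvalue is $7$ times the number of roots of $p_0+p_1t+p_2t^2$ in
$\F_7$. This is $49$ if $p=0$ and at most $14$ otherwise. The eigenvalues
of $L$ are $7\pm\sqrt\mu$, where $\mu$ runs over those of $MM^\top$. So
$0$ is a simple eigenvalue of $L$, and $\lambda\geq7-\sqrt{14}>2$.
\end{proof}

\subsection{The labelling and its pieces}
Let $V$ be the vertex set of $\Delta$. Orient each edge $e$ arbitrarily,
from $e^-$ to $e^+$, and identify the set $E$ of edges in any way with the
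field $\F$ of order $7^4$. Let $\Sigma$ be the set of all affine maps
$\F\to\F$, including the constant ones. We use only the following property:
\begin{equation}\label{eq:pair}
\text{for $e\neq e'$, the map $\sigma\mapsto(\sigma(e),\sigma(e'))$ is a
bijection $\Sigma\to\F^2$.}
\end{equation}
Take the alphabet $S=\{s_{e,i}:e\in E,\ i\in\F\}$. For $\sigma\in\Sigma$,
let $\Delta_\sigma$ be a copy of $\Delta$ in which each edge $e$ is
labelled $s_{e,\sigma(e)}$, and set
\[
\Gamma=\bigsqcup_{\sigma\in\Sigma}\Delta_\sigma .
\]
Fix an edge $e_0$, and let $a,b,c,d$ be any four of the letters $s_{e_0,i}$.

\begin{proof}[Proof of Proposition~\ref{prop:graph}, small cancellation part]
The edges of $\Delta_\sigma$ have distinct labels, so immersed paths read
reduced words. Only the edge $e_0$ can carry one of $a,b,c,d$, which
gives~(2). The girth bound is in Lemma~\ref{lem:wenger}. The word read on
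an immersed path of length $2$ in $\Delta_\sigma$ records the two distinct
edges $e,e'$ that are crossed, the directions of crossing, and the values
$\sigma(e),\sigma(e')$. By \eqref{eq:pair} it determines $\sigma$, and so
it determines the path. This gives~(1).
\end{proof}

\subsection{Averaging the Laplacians}

\begin{proof}[Proof of Proposition~\ref{prop:graph}, fixed vector part]
Let $\langle S\mid\Gamma\rangle$ act unitarily on a Hilbert space $\Hil$,
and let $\Hil^V$ be the Hilbert space of functions $f:V\to\Hil$. For
adjacent vertices $v,w$, let $s^\sigma_{vw}\in S^{\pm1}$ be the letter read
from $v$ to $w$ in $\Delta_\sigma$. Define an operator $L_\sigma$ on
$\Hil^V$ by
\[
(L_\sigma f)(v)=\sum_{w\sim v}\eta^\sigma_{vw},
\qquad\text{where}\quad
\eta^\sigma_{vw}=f(v)-s^\sigma_{vw}f(w).
\]

First fix $\sigma$. Let $g_v$ be the group element read on a path of
$\Delta_\sigma$ from a base vertex to $v$. It does not depend on the path,
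since closed paths read relators. Thus $g_w=g_vs^\sigma_{vw}$, and so
$g_v\eta^\sigma_{vw}=g_vf(v)-g_wf(w)$. The unitary operator
$(Uf)(v)=g_vf(v)$ therefore conjugates $L_\sigma$ to the ordinary Laplacian
$L\otimes1$ on $\Hil^V$. As $L\geq0$ and $L^2\geq\lambda L$, we see that
$L_\sigma$ is a positive operator and that
\begin{equation}\label{eq:local}
\lambda\langle L_\sigma f,f\rangle\leq\|L_\sigma f\|^2,
\qquad\qquad
2\langle L_\sigma f,f\rangle=\sum_v\sum_{w\sim v}\|\eta^\sigma_{vw}\|^2 .
\end{equation}

Now write $\Av$ for the average over $\sigma\in\Sigma$, and put
$D=\Av L_\sigma$. The vector $\eta^\sigma_{vw}$ depends on $\sigma$ only
through its value on the edge $vw$. So for distinct neighbours $w,w'$ of
$v$, property \eqref{eq:pair} gives
$\Av\langle\eta^\sigma_{vw},\eta^\sigma_{vw'}\rangle
=\langle\Av\eta^\sigma_{vw},\Av\eta^\sigma_{vw'}\rangle$.
The cross terms therefore cancel in the difference
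\[
\Av\|(L_\sigma f)(v)\|^2-\|(Df)(v)\|^2
=\sum_{w\sim v}\Bigl(\Av\|\eta^\sigma_{vw}\|^2-\|\Av\eta^\sigma_{vw}\|^2\Bigr)
\leq\sum_{w\sim v}\Av\|\eta^\sigma_{vw}\|^2 .
\]
Summing over $v$ and using both parts of \eqref{eq:local}, we obtain
\[
\lambda\langle Df,f\rangle\ \leq\ \Av\|L_\sigma f\|^2\ \leq\
\|Df\|^2+2\langle Df,f\rangle .
\]
Thus the positive operator $D$ satisfies $D^2\geq(\lambda-2)D$, and its
spectrum lies in $\{0\}\cup[\lambda-2,\infty)$.

Suppose finally that $\Hil$ has almost invariant unit vectors. Taking $f$
to be constant with such a vector as its value makes $\langle Df,f\rangle$
arbitrarily small, by \eqref{eq:local}. So $0$ belongs to the spectrum of
$D$. Since $\lambda>2$ it is an isolated point, and hence an eigenvalue.
Let $f\neq0$ satisfy $Df=0$. By \eqref{eq:local} all the vectors
$\eta^\sigma_{vw}$ vanish, that is,
\[
f(e^-)=s_{e,i}\,f(e^+)\qquad\text{for all $e\in E$ and $i\in\F$.}
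\]
As $\Delta$ is connected, all the values of $f$ have the same norm, so
$f(e_0^-)\neq0$. This vector is fixed by every $s_{e_0,i}s_{e_0,j}^{-1}$,
and in particular by $x$ and $y$. This gives~(3).
\end{proof}

\begin{rem}
The constant $\frac16$ in Theorem~\ref{thm:main} can be replaced by any
$0<\alpha\leq\frac16$. Take for $\Delta$ a connected $14$-regular
Ramanujan graph \cite{LPS} of girth greater than $\max(8,1/\alpha)$, so
that $\lambda\geq14-2\sqrt{13}>2$, and identify $E$ with a subset of a
finite field. In Lemma~\ref{lem:add} use $\ell\geq5/(2\alpha)$ blocks
instead of twenty, with $k_n\geq|u_n|+4\ell+8$ and $k_{n+1}\geq k_n+\ell$.
The proofs are otherwise unchanged.
\end{rem}

\section{Problems}

Our alphabet $S$ has $7^8$ letters, and we have not tried to economize.
How small can the alphabet in Proposition~\ref{prop:graph} be?

Can labellings by polynomials of higher degree replace the hypothesis
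$\lambda>2$ by an arbitrary fixed spectral gap, for graphs of bounded
valence and large girth?

\end{document}
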